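\documentclass{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Supp}{\mathrm{Supp}}
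\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}

\title{Subalgebras of Twisted Coordinate Rings of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algebra is supernoetherian if all of its subalgebras are finitely generated and noetherian. Rogalski, Sierra and Stafford conjectured that the twisted homogeneous coordinate ring of an abelian variety is supernoetherian whenever the automorphism preserves no proper subscheme. We disprove this conjecture and find the exact dimension in which it first fails.

Over an algebraically closed field of characteristic zero, we give counterexamples in every dimension at least four. They exist whenever the linear part $\alpha$ of the automorphism has $\alpha-1$ of rank at least three. In dimension at most three we prove the conjecture for all automorphisms that it allows, including those that lie in no algebraic group.
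\end{abstract}

\tableofcontents

\section{Introduction}

The theory of orders in the Sklyanin algebra rests on a fact about an elliptic curve with an automorphism of infinite order: every subalgebra of its twisted homogeneous coordinate ring is noetherian. Rogalski, Sierra and Stafford conjectured that this persists for abelian varieties of any dimension. We show that it holds in dimensions two and three, and fails from dimension four onwards.

\subsection*{First definitions and notations}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic zero. An $\mathbb{N}$-graded algebra $R$ is \textit{connected graded (cg)} if $R_0=\Bbbk$ and each $R_n$ is finite dimensional. A cg algebra that is noetherian on either side is finitely generated. A cg domain of finite GK-dimension has a graded quotient ring $Q_\gr(R)$. We write $R^{(e)}=\bigoplus_n R_{en}$ for the $e$-Veronese. Following \cite{RSS1}, an algebra is \textit{supernoetherian} if every subalgebra is finitely generated and noetherian.

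Let $\sigma$ be an automorphism of a projective variety $X$. A superscript $[j]$ denotes pullback along $\sigma^j$. Thus $f^{[j]}=f\circ\sigma^j$ for a function $f$, and $T^{[j]}=\sigma^{-j}(T)$ for a subset $T$. For an invertible sheaf $\LL$ put $\LL_n=\LL\otimes\LL^{[1]}\otimes\dots\otimes\LL^{[n-1]}$. The \textit{twisted homogeneous coordinate ring} of \cite{AV} is
$$B(X,\LL,\sigma)=\bigoplus_{n\geq0}H^0(X,\LL_n),$$
in which the product of $s\in B_m$ and $s'\in B_n$ is $s\otimes s'^{[m]}$. We call $\sigma$ \textit{wild} if it preserves no nonempty proper closed subset of $X$.

An automorphism of an abelian variety $X$ has the form $\sigma(p)=p+\beta(p)+b$, with $\beta$ an endomorphism and $b\in X$. By \cite[Theorem~7.2]{RRZ}, it is wild if and only if $\beta$ is nilpotent and the multiples of $b$ are dense in $X/\beta X$. It is a translation exactly when $\beta=0$.

\subsection*{The main results}

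\begin{hypothesis}[Standing Assumption]\label{standing}
Let $X$ be a nonzero abelian variety with a wild automorphism $\sigma(p)=p+\beta(p)+b$. Let $\LL$ be an ample invertible sheaf, and put $B=B(X,\LL,\sigma)$.
\end{hypothesis}

\begin{conjecture}[{\cite[Conjecture~3.2]{RSS1}}]\label{conj}
The ring $B$ is supernoetherian.
\end{conjecture}

Our first result shows that Conjecture~\ref{conj} is false.

\begin{theorem}[Theorem~\ref{example}]\label{false intro}
Suppose that $\dim\beta X/\beta^2X\geq2$ or that $\beta^3\neq0$. Then $B$ has a graded subalgebra that is neither finitely generated nor noetherian on either side. In particular this is so whenever $\dim\beta X\geq3$.
\end{theorem}

The theorem applies to $\sigma(x,y)=(x+a,y+x)$ on $A\times A$, where $A$ is an abelian surface in which the multiples of $a$ are dense. For $n\geq4$ it also applies to
$$\sigma(x_1,\dots,x_n)=(x_1+a,\;x_2+x_1,\;\dots,\;x_n+x_{n-1})$$
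on $E^n$, where $E$ is an elliptic curve and $a\in E$ has infinite order. No example of smaller dimension exists.

\begin{theorem}[Theorems~\ref{standard thm} and \ref{true}]\label{true intro}
Suppose that $\dim X\leq3$.
\begin{enumerate}[(1)]
\item The ring $B$ is supernoetherian.
\item Let $R\subseteq B$ be a graded subalgebra with $R_1\neq0$ and $Q_\gr(R)=Q_\gr(B)$. For $n\gg0$, the space $R_n$ consists of all global sections of the subsheaf of $\LL_n$ that it generates.
\end{enumerate}
\end{theorem}

\begin{cor}
Conjecture~\ref{conj} holds for all abelian varieties of dimension $n$ if and only if $n\leq3$.
\end{cor}

We do not decide every individual case in dimension at least four. The automorphisms not treated there are those with $\dim\beta X\leq1$, and those with $\dim\beta X=2$ and $\beta^2\neq0$.

\subsection*{History and motivation}

Rogalski, Sierra and Stafford proved Conjecture~\ref{conj} for elliptic curves \cite{RSS1}, using the work of Artin and Stafford \cite{AS}. They suggested that abelian surfaces might be reached by reworking \cite{RS,Si2}. Those papers classify birationally commutative surfaces that are assumed to be noetherian. We know of no published proof or disproof of the conjecture in any dimension above one.

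Our argument has parallels with Hipwood's classification of maximal orders in the Sklyanin algebra \cite{Hi}, which extends \cite{RSS2}. There one reduces modulo a central element $g$, moves between Veronese rings, and records a subalgebra by vanishing conditions along $\sigma$-orbits. The subalgebra is then compared with a blowup, using modules that are finite on both sides, and the noetherian property comes out as a conclusion. We use the same Veronese reduction, and make a similar comparison with subvarieties in place of points. In \cite[Section~4]{Hi} a general $g$-divisible order is an iterated sub-idealiser in a virtual blowup. Our counterexample has the same shape: a blowup with one extra vanishing condition at each end. What is new in dimension four is that the two ends can meet in the middle.

Several other ideas are borrowed. The sheaves of Section~\ref{sheaves} form a bimodule algebra in the sense of \cite{VdB}, and we use them as in the theory of na\"ive blowups \cite{KRS}. Comparing an algebra with its ring of sections through a common ideal goes back to \cite{AS,RS}. Sierra \cite{Si1} showed that noetherian idealisers are governed by transversality of translates, and the dynamical side of that condition is studied in \cite{BSS}. These works concern pairs of subvarieties, whereas our counterexample comes from a triple.

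The outside results we need are Keeler's criterion \cite{Ke}, Fujita's vanishing theorem, the uniform Mordell--Lang theorem \cite{GGK} and Moriwaki's heights \cite{Mo}. Each is stated where it is first used. Section~\ref{counter} needs only Keeler's criterion and Lemmas~\ref{quotient} and \ref{D2}.

\section{Orbits of wild automorphisms}

We begin by isolating the geometric properties on which Theorem~\ref{true intro} depends.

\begin{definition}\label{dispersing}
Let $Y$ be an integral projective variety of positive dimension with an automorphism $\sigma$. The pair $(Y,\sigma)$ is \textit{dispersing} if the following hold.
\begin{enumerate}[(D1)]
\item The eigenvalues of $\sigma^*$ on numerical divisor classes are roots of unity.
\item For each proper closed $T\subset Y$ there is an integer $C$ such that no point lies in $T^{[j]}$ for more than $C$ values of $j\in\Z$.
\item If $Z,Z'$ are closed of codimension at least two, then $Z\cap Z'^{[j]}=\emptyset$ for $|j|\gg0$.
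\end{enumerate}
\end{definition}

These conditions pass to $\sigma^e$ for $e\neq0$. By (D2) the map $\sigma$ is wild, so $Y$ is smooth. By Keeler's criterion \cite[Theorems~1.3 and 1.4]{Ke}, (D1) implies that every ample $\LL$ is $\sigma$-ample and that $B(Y,\LL,\sigma)$ has finite GK-dimension. We use $\sigma$-ampleness in the following form: for coherent $\mathcal F$, the sheaf $\mathcal F\otimes\LL_n$ is globally generated for $n\gg0$.

Now assume Hypothesis~\ref{standing}.

\begin{lemma}\label{quotient}
Let $r\geq1$ and suppose that $A=\beta^{r-1}X/\beta^rX$ is nonzero. There is a surjection $(x_1,\dots,x_r):X\to A^r$, which is a homomorphism followed by a translation, and a point $a\in A$ of infinite order, such that
$$x_1^{[1]}=x_1+a\quad\text{and}\quad x_i^{[1]}=x_i+x_{i-1}\ \text{ for }2\leq i\leq r.$$
\end{lemma}
\begin{proof}
By Poincar\'e reducibility there is a homomorphism $\varphi:X\to A$ whose restriction to $\beta^{r-1}X$ is a nonzero multiple of the quotient map. Put $x_r=\varphi$ and $x_{i-1}=x_i^{[1]}-x_i$. Then $x_i$ differs from $\varphi\beta^{r-i}$ by a constant. As $\varphi\beta^r=0$, the map $x_1^{[1]}-x_1$ is a constant $a$. The homomorphism $\varphi\beta^{r-i}$ kills $\beta^iX$ and maps $\beta^{i-1}X$ onto $A$, which gives surjectivity. If $a$ were torsion, then $x_1^{-1}(\Z a)$ would be a proper closed invariant subset.
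\end{proof}

\begin{lemma}\label{D2}
The pair $(X,\sigma)$ satisfies (D1) and (D2).
\end{lemma}
\begin{proof}
The map $\sigma$ acts unipotently on $H^1$, and hence on $H^2=\Lambda^2H^1$. This gives (D1).

For (D2) we may take $T$ irreducible. By \cite[Theorem~1.1]{GGK} there is a constant $c$ with the following property: if $\Gamma\subseteq X$ is a subgroup of finite rank $\rho$, then $T\cap\Gamma$ is covered by at most $c^{\rho+1}$ translates of abelian subvarieties, each contained in $T$. With $n=\dim X$ we have
$$\sigma^j(p)=p+\sum_{i=1}^{n}\binom{j}{i}\beta^{i-1}(\beta p+b)\quad\text{for all }j\in\Z.$$
So each orbit lies in a group of rank at most $n+1$.

Let $X_0$ be a proper abelian subvariety, and suppose that $\sigma^j(p)\in q+X_0$ for $n+1$ values of $j$. By polynomial interpolation in $X/X_0$, some $N\geq1$ satisfies $N(\sigma^j(p)-q)\in X_0$ for every $j$. Then the orbit of $p$ is not dense, contradicting wildness. Hence an orbit visits $T$ at most $nc^{n+2}$ times.
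\end{proof}

For (D3) we need heights. Let $F$ be a finitely generated field over which the data are defined. Moriwaki \cite{Mo} constructs heights over $F$ with the usual functorial properties. On an abelian variety, write $\|\cdot\|$ for the square root of the canonical height of a symmetric ample class. We use three facts.
\begin{enumerate}[(a)]
\item It is a norm on the group of $\ovl F$-points tensored with $\mathbb Q$.
\item There are only finitely many points of bounded norm and bounded degree over $F$.
\item Let $\Sigma$ be an integral subvariety of an abelian variety, and let $\delta$ be a generically finite morphism from $\Sigma$ into an abelian variety. Then $\|P\|=O(\|\delta(P)\|+1)$ off a proper closed subset of $\Sigma$.
\end{enumerate}
Fact (c) holds because the pullback of an ample class along $\delta$ is big. If $\Sigma$ is a curve, the exceptional set is finite and may be ignored.

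\begin{prop}\label{D3}
If $\dim X\leq3$, then $(X,\sigma)$ is dispersing.
\end{prop}
\begin{proof}
If $Z$ or $Z'$ is a point, (D3) follows from (D2). So let $\dim X=3$ and let $Z,W$ be irreducible curves. Suppose that for infinitely many $n\in\Z$ there are points $z_n\in Z$ and $w_n\in W$ with $\sigma^n(z_n)=w_n$. We may take these points over $\ovl F$. If $\beta=0$, then the proper closed set $W-Z$ contains infinitely many points of the orbit of $0$, contradicting (D2). Two cases remain.

\smallskip
\textit{Case 1: $\beta\neq0$ and $\beta^2=0$.} Here $\ovl X=X/\beta X$ is a surface. Let $\Sigma=Z\times W$ and $P_n=(z_n,w_n)$, and define $\delta:\Sigma\to\ovl X$ by $\delta(z,w)=\ovl w-\ovl z$. Then $\delta(P_n)=n\ovl b$. By (D2), any infinite set of these multiples is dense in $\ovl X$. Hence $\delta$ is generically finite, and a proper closed subset of $\Sigma$ contains $P_n$ for only finitely many $n$. After finitely many $n$ are discarded, the $P_n$ have bounded degree over $F$, and $\|P_n\|=O(|n|)$ by (c).

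We have $w_n=z_n+n(\beta z_n+b)+\binom n2\beta b$, and so $\beta w_n=\beta z_n+n\beta b$. Therefore
$$2(w_n-z_n)=n\,\xi(P_n),\quad\text{where }\ \xi(z,w)=\beta z+\beta w+2b-\beta b.$$
Thus $\|\xi(P_n)\|$ is bounded. By (b), $\xi$ takes a single value at infinitely many $P_n$, so $\xi$ is constant on $\Sigma$. Then $\beta$ is constant on $Z$ and on $W$, and $n\beta b=\beta w_n-\beta z_n$ does not depend on $n$. So $\beta b$ is torsion. This is impossible, because $\beta$ induces a surjection $\ovl X\to\beta X\neq0$ and the multiples of $\ovl b$ are dense.

\smallskip
\textit{Case 2: $\beta^2\neq0$.} Lemma~\ref{quotient} with $r=3$ gives a finite map from $X$ to the cube of an elliptic curve $E$. So we may assume that $X=E^3$ and $\sigma(x,y,u)=(x+a,y+x,u+y)$. Since $x(w_n)-x(z_n)=na$, the coordinate $x$ is not constant on both curves. Interchanging the curves if necessary, assume that it is nonconstant on $Z$.

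Put $\xi_n=x(z_n)/n$ and $M_n=\|\xi_n\|+1$. By (c), both $y(z_n)$ and $u(z_n)$ have norm $O(|n|M_n)$. Hence
\begin{align*}
x(w_n)&=n(\xi_n+a),\\
y(w_n)&=n^2(\xi_n+\tfrac12a)+O(|n|M_n),\\
u(w_n)&=\tfrac12n^3(\xi_n+\tfrac13a)+O(n^2M_n).
\end{align*}
We claim that two of the vectors $\xi_n+a$, $\xi_n+\frac12a$, $\xi_n+\frac13a$ are $O(M_n/|n|)$.
\begin{itemize}
\item If $x$ is nonconstant on $W$, then $y(w_n)$ and $u(w_n)$ are $O(|n|M_n)$ by (c). This gives the second and third.
\item If $x$ is constant on $W$ and $y$ is not, then $u(w_n)=O(n^2M_n)$ by (c). This gives the first and third.
\item If $x$ and $y$ are constant on $W$, we get the first and second.
\end{itemize}
It follows that $\|a\|$ and $\|\xi_n\|$ are both $O(M_n/|n|)$. So $M_n$ is bounded and $\|a\|=0$. But $a$ has infinite order.
\end{proof}

\section{Leading terms, Veronese rings and quotients}

In this section we reduce the study of all subalgebras of $B$ to that of one convenient class.

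\begin{lemma}\label{reduce}
\begin{enumerate}[(1)]
\item If every graded subalgebra of $B$ is noetherian, then $B$ is supernoetherian.
\item If $R$ is a cg domain and $R^{(e)}$ is noetherian, then $R$ is noetherian.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). The leading terms of a subalgebra $U$ span a graded subalgebra $\gr\,U\subseteq B$. This is noetherian, hence finitely generated, and both properties lift to $U$; see \cite[Lemma~2.5]{RSS1}. In the language of \cite{Hi}, the Rees ring of $U$ is $g$-divisible in that of $B$, and $\gr\,U$ is its reduction modulo $g$.

(2). This is \cite[Lemma~4.10]{AS}. If $r$ is a nonzero homogeneous element of $\bigoplus_nR_{en+i}$, then multiplication by $r^{e-1}$ on the appropriate side embeds this module in $R^{(e)}$. So $R$ is a finite $R^{(e)}$-module on both sides.
\end{proof}

\begin{definition}\label{standard}
Let $(Y,\sigma)$ be dispersing and $K=\Bbbk(Y)$. Let $K[t;\sigma]$ be the skew polynomial ring with $tf=f^{[1]}t$. For a divisor $D$ and $m\leq n$, put $D_{m,n}=D^{[m]}+\dots+D^{[n-1]}$. A graded subalgebra $R=\bigoplus_{n\geq0}R_nt^n$ of $K[t;\sigma]$ is \textit{standard} if:
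\begin{enumerate}[(1)]
\item $t\in R$;
\item there is an effective divisor $D$ with $R_n\subseteq H^0(Y,\OO(D_{0,n}))$ for all $n$;
\item $Q_\gr(R)=K[t^{\pm1};\sigma]$.
\end{enumerate}
\end{definition}

By (2), $R$ lies in a twisted homogeneous coordinate ring and so has finite GK-dimension. The map $ft^n\mapsto f^{[-n]}t^n$ identifies $R^{\mathrm{op}}$ with a standard algebra on $(Y,\sigma^{-1})$. Thus statements about right modules have left-handed versions.

\begin{prop}\label{to standard}
Suppose that $(X,\sigma)$ is dispersing, and let $R\neq\Bbbk$ be a graded subalgebra of $B$. Then some Veronese ring of $R$ is either a polynomial ring in one variable or a standard algebra on a dispersing pair.
\end{prop}
\begin{proof}
Choose $e>0$ with $R_e\neq0$, and replace $(R,\LL,\sigma)$ by $(R^{(e)},\LL_e,\sigma^e)$. Choose $0\neq t\in R_1$, with divisor $D$. We may then write $R=\bigoplus R_nt^n\subseteq\Bbbk(X)[t;\sigma]$ with $R_n\subseteq H^0(X,\OO(D_{0,n}))$. We have $Q_\gr(R)=K[t^{\pm1};\sigma]$ for a subfield $K\subseteq\Bbbk(X)$ with $\sigma K=K$. If $K=\Bbbk$ then $R=\Bbbk[t]$, so assume otherwise.

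The field $K$ is finitely generated, so it defines a dominant rational map $X\dashrightarrow Y_0$ with $\Bbbk(Y_0)=K$. Sending a general point of $Y_0$ to the closure of its fibre gives a generically injective rational map from $Y_0$ to the Hilbert scheme of $X$. The closure $Y$ of its image is a projective variety with function field $K$. Since $\sigma$ permutes the general fibres, its action on the Hilbert scheme preserves $Y$. The rational map $\pi:X\dashrightarrow Y$ is equivariant.

The indeterminacy locus of $\pi$ is invariant, hence empty. The locus where the fibre dimension jumps is empty for the same reason. So $\pi$ is a surjective morphism with equidimensional fibres. Properties (D2) and (D3) for $Y$ follow by taking preimages. Property (D1) follows because $\pi^*$ is injective on numerical classes.

Finally put $D'=\sum\mathrm{mult}_P(D)\,\pi(P)$, summed over the components $P$ of $D$ with $\pi(P)\neq Y$. Let $P'$ be a prime divisor of $Y$ and $P$ a component of $\pi^{-1}(P')$. The order of the pole of $f\in R_n$ along $P'$ is at most that along $P$. This is at most $\mathrm{mult}_P(D_{0,n})\leq\mathrm{mult}_{P'}(D'_{0,n})$. So $R$ is standard on $(Y,\sigma)$.
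\end{proof}

\section{The sheaves of a standard algebra}\label{sheaves}

We now attach sheaves to a standard algebra and prove the chain conditions at the level of these sheaves.

\begin{notation}\label{R notation}
Let $R$ be standard on a dispersing pair $(Y,\sigma)$. For $m\leq n$ put $R_{m,n}=R_{n-m}^{[m]}$, and let $\RR_{m,n}=R_{m,n}\OO_Y$ be the subsheaf of $K$ that it generates. Then $R_{l,m}R_{m,n}\subseteq R_{l,n}$ and
$$\OO_Y\subseteq\RR_{m,n}\subseteq\OO(D_{m,n}).$$
Since $1\in R_1$, the space $R_{m,n}$ increases with the interval $[m,n)$. When $R$ is finitely generated, we fix $d$ such that $R$ is generated in degrees at most $d$.
\end{notation}

\subsection*{Local structure}

\begin{lemma}\label{cut}
Let $R$ be finitely generated and $m\leq a\leq n$. Then $\RR_{m,n}=\RR_{m,a}\RR_{a,n}$ off the support of $D_{a-d,a+d}$.
\end{lemma}
\begin{proof}
The space $R_{m,n}$ is spanned by the products $R_{m,a'}R_{a',a''}R_{a'',n}$ with $a'\leq a\leq a''$ and $a''-a'\leq d$. Off $D_{a-d,a+d}$ the middle factor generates $\OO_Y$. The outer factors lie in $R_{m,a}$ and $R_{a,n}$.
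\end{proof}

\begin{prop}\label{local}
Let $R$ be finitely generated. There is an integer $\ell$ with the following property. For all $m\leq n$ and $p\in Y$, there is an interval $[a,a')\subseteq[m,n)$ of length at most $\ell$ such that, near $p$, the sheaf $\RR_{m,n}$ is the product of $\RR_{a,a'}$ and an invertible sheaf.
\end{prop}
\begin{proof}
Let $C\geq1$ be the bound in (D2) for $D$. Let $Z(l)$ be the locus where one of $\RR_{0,0},\dots,\RR_{0,l}$ is not invertible. As $Y$ is smooth, this has codimension at least two. Put $c_0=2d+1$. Given $c_k$, put $\ell_k=Cc_k+2d+1$, and use (D3) to choose $c_{k+1}>c_k$ such that
$$Z(\ell_k)\cap Z(\ell_k)^{[j]}=\emptyset\quad\text{whenever }|j|\geq c_{k+1}-2d-1.$$
We show that $\ell=\ell_{C-1}$ works.

The set $S=\{j\in\Z\,|\;p\in D^{[j]}\}$ has at most $C$ elements. So for some $k<C$, no gap between consecutive elements of $S$ lies in $[c_k,c_{k+1})$. Split $S$ into clusters $S_i$ at the gaps of size at least $c_{k+1}$, and put $J_i=[\min S_i-d,\ \max S_i+d+1)$. These intervals have length at most $\ell_k$, and are at distance at least $c_{k+1}-2d-1$ from each other.

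Lemma~\ref{cut} applies at $p$ to each endpoint of a $J_i$ that lies in $[m,n]$. An interval missing $S$ contributes the trivial sheaf. Hence near $p$, the sheaf $\RR_{m,n}$ is the product of the sheaves attached to the intervals $J_i\cap[m,n)$. By the choice of $c_{k+1}$, at most one of these factors is not invertible at $p$.
\end{proof}

\begin{cor}\label{local cor}
Let $R$ be finitely generated.
\begin{enumerate}[(1)]
\item Let $W\subseteq Y$ be an integral subvariety. For $m\gg0$ and all $n\geq m$, the sheaf $\OO_W\otimes\RR_{m,n}$ is torsionfree of rank one on $W$.
\item The associated points of all the sheaves $\OO(D_{m,n})/\RR_{m,n}$ lie in finitely many $\sigma$-orbits.
\end{enumerate}
\end{cor}
\begin{proof}
For $j\leq\ell$, write $\RR_{0,j}$ as the product of an invertible sheaf and an ideal $I_j$ cosupported in codimension at least two. By Proposition~\ref{local}, locally $\RR_{m,n}=I_j^{[a]}\NN$, where $a\geq m$, $j\leq\ell$ and $\NN$ is the reflexive hull of $\RR_{m,n}$.

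(1). It is enough to show that $\mathrm{Tor}_1(\OO_W,\OO_Y/I_j^{[a]})=0$ and $I_j^{[a]}\OO_W\neq0$ for $a\gg0$. This is clear if $W=Y$. If $W$ has codimension at least two, it misses the cosupport of $I_j^{[a]}$ by (D3). If $W$ is a divisor, it contains no associated point of $\OO_Y/I_j^{[a]}$ by (D2).

(2). We have $\OO_Y\subseteq\NN\subseteq\OO(D_{m,n})$. So an associated point is either the generic point of a component of $D_{m,n}$ or an associated point of some $\OO_Y/I_j^{[a]}$.
\end{proof}

\subsection*{Chain conditions}

\begin{definition}
An \textit{$\RR$-module} $\MM$ is a sequence of coherent sheaves $\MM_n$, $n\geq0$, with unital and associative maps $\MM_m\otimes\RR_{m,n}\to\MM_n$. For coherent $\mathcal F$, the module $\mathcal F\otimes\RR_{m,\bullet}$ has $n$th term $\mathcal F\otimes\RR_{m,n}$ if $n\geq m$, and $0$ otherwise. A module is \textit{finitely generated} if it is a quotient of a finite direct sum of such modules.
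\end{definition}

\begin{prop}\label{sheaf noeth}
If $R$ is finitely generated, then every submodule of a finitely generated $\RR$-module is finitely generated.
\end{prop}
\begin{proof}
We use noetherian induction on a closed set $W$ that supports all the terms of the module $\MM$. For $a\gg0$, the tail $\MM_{\geq a}$ is a quotient of $\bigoplus_{a\leq m<a+d}\MM_m\otimes\RR_{m,\bullet}$, and it is enough to treat this tail. Each $\MM_m$ has a finite filtration whose factors are structure sheaves of integral subvarieties of $W$, twisted by invertible sheaves on $Y$. By right exactness and induction, we may assume that $W$ is integral and $\MM=\OO_W\otimes\RR_{m,\bullet}$, with $m$ as large as we wish.

Take $m$ so large that Corollary~\ref{local cor}(1) applies and $W\not\subseteq D^{[j]}$ for all $j\geq m-d$. Let $\NN$ be a nonzero submodule, say with $\NN_a\neq0$, and let $\NN'$ be the submodule generated by $\NN_a$. By Lemma~\ref{cut}, every term of $\MM_{\geq a}/\NN'$ is supported on
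$$\Supp(\MM_a/\NN_a)\cup(W\cap D_{a-d,a+d}).$$
Since $\MM_a$ is torsionfree of rank one, this is a proper closed subset of $W$. By induction $\NN_{\geq a}/\NN'$ is finitely generated, and hence so is $\NN$.
\end{proof}

\begin{prop}\label{sheaf fg}
Any standard algebra $R$ has a finitely generated standard subalgebra $U$ whose sheaves satisfy $\UU_{m,n}=\RR_{m,n}$ for all $m\leq n$.
\end{prop}
\begin{proof}
As the field $K$ is finitely generated, $R$ has finitely generated standard subalgebras. Choose one, $U$, that minimises
$$\delta=\max_{m\leq n}\dim\Supp(\RR_{m,n}/\UU_{m,n}),$$
and suppose that these supports are not all empty. The generic points of their $\delta$-dimensional components are associated points of the sheaves $\OO(D_{m,n})/\UU_{m,n}$. By Corollary~\ref{local cor}(2) they lie in finitely many orbits. Let $\xi$ represent one of these orbits.

By (D2) there is a $c$ such that $\xi\in D^{[j]}$ only for $j\in[-c,c)$. If $m\geq c$ or $n\leq-c$, then $(\RR_{m,n})_\xi=\OO_\xi$. The other stalks lie in the finite $\OO_\xi$-module $\Lambda=\OO(D_{-c,c})_\xi$, and they increase with $[m,n)$. So
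$$\bigoplus_{m<c,\ n>-c,\ m\leq n}(\RR_{m,n})_\xi\,u^{c-m}v^{c+n}$$
is an $\OO_\xi[u,v]$-submodule of $\Lambda[u,v]$. It is finitely generated by the Hilbert basis theorem. Hence there is an $l$ such that each $(\RR_{m,n})_\xi$ is the sum of the stalks attached to the subintervals of $[m,n)$ of length at most $l$.

Choose one $l$ that serves for all the representatives $\xi$, and let $U'$ be generated by $U$ and $R_{\leq l}$. Then $\UU'_{m,n}=\RR_{m,n}$ at each $\xi$, for all $m\leq n$. By translation, the same holds at every point of these orbits. So $U'$ has a smaller value of $\delta$, a contradiction.
\end{proof}

\section{The main finiteness theorem}

Retain Notation~\ref{R notation}. To pass from $\RR$ back to $R$ we need a vanishing theorem. We use Fujita's theorem \cite[Theorem~1.4.35]{La}: if $H$ is ample and $\mathcal F$ is coherent, then for $M\gg0$ we have $H^i(Y,\mathcal F\otimes H^M\otimes\PP)=0$ for all $i>0$ and all nef invertible $\PP$. From now on we omit $Y$ from cohomology groups.

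The sheaves $\RR_{m,n}$ are not invertible. The next lemma replaces them by positive invertible subsheaves.

\begin{lemma}\label{positive}
Let $R$ be finitely generated and let $\NN$ be an invertible sheaf. For $n\gg0$, every element of $R_{0,n}$ is a sum of global sections of invertible subsheaves $\HH\subseteq\RR_{0,n}$ such that $\HH\otimes\NN^{-1}$ and $\HH\otimes(\NN^{[n]})^{-1}$ are both nef.
\end{lemma}
\begin{proof}
\textit{Step 1: blocks.} Finitely many elements of $K=Q_\gr(R)_0$ have a common denominator in $R$. Apply this to the sections of a very ample subsheaf of $K$, and translate. We obtain $e>d$ and an ample invertible subsheaf $H\subseteq\RR_{d,e}$.

Put $q=\lfloor n/e\rfloor$. The space $R_{0,n}$ is spanned by products $V_1\cdots V_q$, where $V_i=R_{j_{i-1},j_i}$, with $j_0=0$, $j_q=n$, and $j_i\in[ie,ie+d)$ for $0<i<q$. Fix such a product. Write $\VV_i=V_i\OO_Y$ and $H_i=H^{[(i-1)e]}$, so that $H_i\subseteq\VV_i$. After translation by $-(i-1)e$, there are only finitely many possibilities for $V_i$. So by (D2) there is a $C$, independent of $n$ and of the product, such that no point lies in more than $C$ of the sets $\Supp(\VV_i/H_i)$.

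Choose a resolution $P_i\to\VV_i$ in degrees $\leq0$, where $P_i^0=H_i\oplus(V_i\otimes\OO_Y)$ and each other term is a finite sum of negative powers of $H_i$. We take these to be translates of finitely many fixed resolutions. Then the powers $H_i^{-k}$ that occur in degrees $\geq-\dim Y$ satisfy $k\leq k_0$, for a fixed $k_0$. The summand $H_i$ is a subcomplex of $P_i$, and $\ovl P_i=P_i/H_i$ is a locally free resolution of $\VV_i/H_i$.

\smallskip
\textit{Step 2: positivity.} Write invertible sheaves additively in this step, and let $\Lambda=H_1+\dots+H_q$. The sheaf $H$ is both $\sigma^e$-ample and $\sigma^{-e}$-ample. For each $i$, one of the ranges $[1,i]$ and $[i,q]$ has at least $q/2$ terms. Hence, given $M$, the class $\Lambda-MH_i$ is nef for every $i$ once $q$ is large.

Let $S\subseteq\{1,\dots,q\}$ with $|S|\leq C$. Averaging over $i\in S\cup\{1,q\}$ shows that, for any fixed $M'$ and all large $q$, the class
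\begin{equation}\label{nef}
\sum_{i\notin S}H_i-\sum_{i\in S}k_iH_i-M'(H_1+H_q)
\end{equation}
is nef whenever $0\leq k_i\leq k_0$. Choose $M'$ so large that Fujita's theorem applies to $M'H$ with $\mathcal F=\OO_Y$, and so that $M'H-\NN^{[j]}$ is nef for $0\leq j<2e$. Then $M'H_1-\NN$ and $M'H_q-\NN^{[n]}$ are nef.

\smallskip
\textit{Step 3: a filtration.} Let $P=P_1\otimes\dots\otimes P_q$. Let $F_r\subseteq P$ be the sum of the subcomplexes $\bigotimes_{i\in S}P_i\otimes\bigotimes_{i\notin S}H_i$ with $|S|\leq r$. Then
$$F_r/F_{r-1}=\bigoplus_{|S|=r}\ \bigotimes_{i\in S}\ovl P_i\otimes\bigotimes_{i\notin S}H_i.$$
If $r>C$, then at each point one of the factors $\ovl P_i$ in a given summand is split exact. So $F_r/F_{r-1}$ is exact, and $F_C\to P$ is a quasi-isomorphism.

In degrees $\geq-\dim Y$, the terms of $F_C$ are direct sums of sheaves $\bigotimes_{i\notin S}H_i\otimes\bigotimes_{i\in S}H_i^{-k_i}$ with $|S|\leq C$ and $0\leq k_i\leq k_0$. By \eqref{nef} and Fujita's theorem, they have no higher cohomology. Hence $H^0(F_C^0)$ maps onto the hypercohomology group $\mathbb H^0(F_C)=\mathbb H^0(P)$.

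Multiplication gives a map of complexes $P\to\RR_{0,n}$. Every element of $V_1\cdots V_q$ comes from a section of $P^0$, so it lies in the image of $\mathbb H^0(P)$, and hence of $H^0(F_C^0)$. It is therefore a sum of sections of sheaves $\HH=v\prod_{i\notin S}H_i\subseteq\RR_{0,n}$, where $|S|\leq C$ and $0\neq v\in\prod_{i\in S}V_i$. These sheaves have the required positivity by \eqref{nef}.
\end{proof}

\begin{prop}\label{vanishing}
Let $R$ be finitely generated and let $\MM$ be a finitely generated $\RR$-module. There is an $n_0$ such that $H^i(\MM_n\otimes\PP)=0$ for all $i>0$, all $n\geq n_0$ and all nef invertible $\PP$.
\end{prop}
\begin{proof}
We use descending induction on $i$, the case $i>\dim Y$ being trivial. Let $i\geq1$, and assume the result in degree $i+1$ for all finitely generated modules. The multiplication map
\begin{equation}\label{left}
\bigoplus_{a=1}^{d}R_a\otimes_\Bbbk\RR_{a,\bullet}\longrightarrow\RR_{0,\bullet}
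\end{equation}
is surjective in positive degrees. Its kernel $\KK$ is finitely generated by Proposition~\ref{sheaf noeth}.

\smallskip
\textit{Step 1: $\MM=\RR_{0,\bullet}$.} Choose $n_1\geq d$ such that $H^{i+1}(\KK_n\otimes\PP)=0$ for all $n\geq n_1$ and all nef $\PP$. The class of nef sheaves is stable under $\sigma$. So translating \eqref{left} gives
$$H^i(\RR_{m,n}\otimes\PP)=\sum_{a=1}^dR_{m,m+a}\cdot H^i(\RR_{m+a,n}\otimes\PP)\quad\text{whenever }n-m\geq n_1.$$
By iteration, $H^i(\RR_{0,n}\otimes\PP)$ is the sum of the spaces $R_{0,m}\cdot H^i(\RR_{m,n}\otimes\PP)$ with $0\leq n-m<n_1$.

By Fujita's theorem there is an invertible $\NN$ such that $H^i(\RR_{0,j}\otimes\NN\otimes\PP)=0$ for all $j<n_1$ and all nef $\PP$. For large $n$, Lemma~\ref{positive} writes each element of $R_{0,m}$ as a sum of sections of sheaves $\HH\subseteq\RR_{0,m}$ with $\HH\otimes(\NN^{[m]})^{-1}$ nef. Multiplication by such a section factors through $H^i(\HH\otimes\RR_{m,n}\otimes\PP)$, which is zero. This proves the result for $\RR_{0,\bullet}$, and by translation for each $\RR_{m,\bullet}$.

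\smallskip
\textit{Step 2: $\MM=\NN^{-1}\otimes\RR_{0,\bullet}$ with $\NN$ invertible.} Choose $m_1$ such that the conclusion of Lemma~\ref{positive} holds for $\NN$ in all degrees $m\geq m_1$. Apply the inductive hypothesis to the tensor products of $\NN^{-1}$ with the first $m_1$ translates of $\KK$. For $n\gg0$ and all nef $\PP$ we get
$$H^i(\NN^{-1}\otimes\RR_{0,n}\otimes\PP)=\sum_{m_1\leq m<m_1+d}R_{0,m}\cdot H^i(\NN^{-1}\otimes\RR_{m,n}\otimes\PP).$$
Each multiplication here is a sum of maps that factor through groups $H^i(\RR_{m,n}\otimes\HH\otimes\NN^{-1}\otimes\PP)$, with $\HH\otimes\NN^{-1}$ nef. By Step~1 these vanish for $n\gg0$.

\smallskip
\textit{Step 3.} A general $\MM$ is a quotient of a finite direct sum of translates of the modules in Step~2. The kernel is finitely generated, so the inductive hypothesis completes the proof.
\end{proof}

We can now compare $R$ with its ring of sections.

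\begin{theorem}\label{standard thm}
Let $R$ be a standard algebra on a dispersing pair. Then $R$ is finitely generated and noetherian, and $R_n=H^0(\RR_{0,n})$ for $n\gg0$.
\end{theorem}
\begin{proof}
Suppose first that $R$ is finitely generated. Put $\wt R_{m,n}=H^0(\RR_{m,n})$ and $\wt R=\bigoplus_n\wt R_{0,n}t^n$, an overring of $R$ inside $Q_\gr(R)$.

Let $J=\bigoplus J_nt^n$ be a graded right $R$-submodule of $\wt R$. The sheaves $\JJ_n=J_n\OO_Y$ form a submodule of $\RR_{0,\bullet}$. By Proposition~\ref{sheaf noeth}, there is a surjection $\bigoplus_{a\leq a_0}J_a\otimes\RR_{a,\bullet}\to\JJ$ with finitely generated kernel. By Proposition~\ref{vanishing},
\begin{equation}\label{generate}
H^0(\JJ_n)=\sum_{a\leq a_0}J_a\wt R_{a,n}\quad\text{for }n\gg0.
\end{equation}
Similarly, taking sections in \eqref{left} shows that $\wt R$ is a finite left $R$-module. By symmetry it is a finite right $R$-module too. Clearing denominators gives nonzero homogeneous $r,r'\in R$ with $\wt Rr\subseteq R$ and $r'\wt R\subseteq R$. So $J=\wt Rrr'\wt R$ is a nonzero ideal of $\wt R$ contained in $R$.

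Choose $0\neq ft^c\in J$, and let $T$ be the union of $D_{-d,c+d}$ with the zeros and poles of $f$. For $0\leq m\leq n-c$ we have
$$\JJ_n\supseteq\RR_{0,m}\,f^{[m]}\,\RR_{m+c,n}.$$
By Lemma~\ref{cut}, the right-hand side equals $\RR_{0,n}$ off $T^{[m]}$. For large $n$ these sets $T^{[m]}$ have no common point, by (D2). So $\JJ_n=\RR_{0,n}$. Since $J$ is a right ideal of $\wt R$, equation \eqref{generate} gives $J_n=\wt R_{0,n}$. Hence $R_n=\wt R_{0,n}$ for $n\gg0$.

Now let $J$ be any graded right ideal of $R$. For $n\gg0$, equation \eqref{generate} gives $J_n\subseteq\sum_{a\leq a_0}J_aR_{a,n}$, so $J$ is finitely generated. Thus $R$ is right noetherian, and by symmetry it is left noetherian.

Finally, let $R$ be any standard algebra, and take $U$ as in Proposition~\ref{sheaf fg}. For $n\gg0$ we have $R_n\subseteq H^0(\UU_{0,n})=U_n$. So $R$ is finitely generated, and the first part applies.
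\end{proof}

\begin{theorem}\label{true}
Assume Hypothesis~\ref{standing} with $\dim X\leq3$. Then $B$ is supernoetherian.
\end{theorem}
\begin{proof}
By Propositions~\ref{D3} and \ref{to standard} and Theorem~\ref{standard thm}, every graded subalgebra of $B$ has a noetherian Veronese ring. Now apply Lemma~\ref{reduce}.
\end{proof}

An algebra as in Theorem~\ref{true intro}(2) becomes standard on $(X,\sigma)$ when we take $t$ to be any nonzero element of $R_1$. So that statement also follows from Theorem~\ref{standard thm}.

\section{A non-noetherian example}\label{counter}

We close with the counterexample to Conjecture~\ref{conj}. Assume Hypothesis~\ref{standing}.

\begin{theorem}\label{example}
Suppose that $\dim\beta X/\beta^2X\geq2$ or that $\beta^3\neq0$. Then $B$ has a graded subalgebra that is not finitely generated, and so is neither left nor right noetherian.
\end{theorem}

This covers the case $\dim\beta X\geq3$. Indeed, $\beta$ maps $\beta X/\beta^2X$ onto $\beta^2X/\beta^3X$, so if both conditions fail then $\dim\beta X\leq2$.

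The construction uses the symmetry of an even polynomial. Along an orbit, a suitable coordinate is a polynomial function of time. If this polynomial is even, then a condition at time $-j$ repeats itself at time $j$.

\begin{notation}
Put $h=1$ if $\dim\beta X/\beta^2X\geq2$, and $h=2$ otherwise. Apply Lemma~\ref{quotient} with $r=2h$, and write $A_0=\beta^{r-1}X/\beta^rX$. The abelian variety $A=A_0^h$ has dimension at least two. For $j\in\Z$ let
$$\varphi_j=x_r^{[j]}=\sum_{i=0}^{r-1}\binom ji x_{r-i}+\binom jr a.$$
Define maps $y_\pm:X\to A$ and closed subsets of $X$ by
\begin{gather*}
y_+=(\varphi_0,\dots,\varphi_{h-1}),\qquad y_-=(\varphi_0,\dots,\varphi_{1-h}),\\
Y_\pm=y_\pm^{-1}(0),\qquad Z=\{p\,|\;\varphi_k(p)=\varphi_{-k}(p)\text{ for }1\leq k\leq h\}.
\end{gather*}
\end{notation}

For the map $\sigma(x,y)=(x+a,y+x)$ of the introduction, these sets are $Y_+=Y_-=\{y=0\}$ and $Z=\{2x=a\}$.

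\begin{lemma}\label{reflection}
\begin{enumerate}[(1)]
\item The set $Z$ is smooth and nonempty, and $y_-^{[-j]}=y_+^{[j]}$ on $Z$ for all $j$.
\item The translates $Z^{[k]}$ are pairwise disjoint.
\item For $j\geq1$, the maps $(y_-^{[-j]},y_+^{[j]}):X\to A\times A$ and $y_+^{[j]}|_Z:Z\to A$ are smooth and surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
All the maps involved are homomorphisms followed by translations. So each is smooth and surjective as soon as its differential is surjective. For a tangent vector $v$, the function $P_v(j)=d\varphi_j(v)$ is a polynomial of degree less than $2h$ with values in $\mathrm{Lie}\,A_0$. By Lemma~\ref{quotient} every such polynomial occurs. Thus $P_v$ can take arbitrary values at any $2h$ distinct integers.

(1). Using the integers $\pm1,\dots,\pm h$, we see that $Z$ is a fibre of a smooth surjection onto $A_0^h$. Its tangent vectors are the $v$ for which $P_v$ is even. For $p\in Z$, the function $j\mapsto\varphi_j(p)-\varphi_{-j}(p)$ has zero $(2h+1)$st difference and vanishes at $2h+1$ consecutive integers. So it is identically zero.

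(2). If $p$ and $\sigma^k(p)$ both lie in $Z$, then $j\mapsto\varphi_j(p)$ is symmetric about $0$ and about $k$. So it has period $2k$. Its $r$th difference with step $2k$ is $(2k)^ra$. As $a$ has infinite order, $k=0$.

(3). Interpolate at the $2h$ integers $\pm j,\dots,\pm(j+h-1)$. This gives the first assertion. Symmetric values have an even interpolant, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Fix a very ample sheaf $\Theta$ on $A$. As $\dim A\geq2$, it has sections $\theta,\theta'$ that vanish at $0$ and have linearly independent differentials there. By (D1), $\LL$ is $\sigma$-ample. So we can choose $e\geq1$ such that, with $\MM=\LL_e$, the four sheaves
\begin{equation}\label{four}
\MM,\qquad\MM\otimes I_Z,\qquad\MM\otimes I_Z\otimes y_-^*\Theta^{-1},\qquad\MM\otimes I_Z\otimes y_+^*\Theta^{-1}
\end{equation}
are globally generated. Here $I_Z$ is the ideal sheaf of $Z$. Put $S_0=\Bbbk$. For $n\geq1$, let $S_n\subseteq B_{en}$ consist of the sections that vanish on
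$$Y_-\ \cup\ \bigcup_{k=0}^{n-1}Z^{[ek]}\ \cup\ Y_+^{[e(n-1)]}.$$
Then $S=\bigoplus S_n$ is a graded subalgebra of $B$. We show that it needs a new generator in every odd degree $n=2i+1\geq3$.

Put $j=ei$. By Lemma~\ref{reflection}, the maps $y_-$ and $y_+^{[2j]}$ agree on $Z^{[j]}$, and they restrict to a smooth surjection $Z^{[j]}\to A$. So there is a point
$$p\in Y_-\cap Z^{[j]}\cap Y_+^{[2j]}.$$
Moreover, the tangent space of $Z^{[j]}$ at $p$, together with that of either $Y_-$ or $Y_+^{[2j]}$, spans $T_pX$. Hence a section vanishing on $Z^{[j]}$ and on one of these two sets vanishes to order at least two at $p$.

\smallskip
\textit{Step 1: products vanish to order at least three at $p$.} Let $s\in S_m$ and $s'\in S_{n-m}$, with $0<m<n$. Then $s$ vanishes on $Y_-$, and $s'^{[em]}$ vanishes on $Y_+^{[2j]}$. If $i<m$ then $s$ also vanishes on $Z^{[j]}$, and if $i\geq m$ then $s'^{[em]}$ does. So one factor of $s\otimes s'^{[em]}$ has order at least two at $p$, and the other has order at least one.

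\smallskip
\textit{Step 2: some element of $S_n$ has order exactly two at $p$.} Let $\mu$ be the pullback of $\theta\boxtimes\theta'-\theta'\boxtimes\theta$ along $(y_-,y_+^{[2j]}):X\to A\times A$. It is a section of $y_-^*\Theta\otimes(y_+^*\Theta)^{[2j]}$.

The section $\theta\boxtimes\theta'-\theta'\boxtimes\theta$ vanishes on $\{0\}\times A$, on $A\times\{0\}$ and on the diagonal. So $\mu$ vanishes on $Y_-$, on $Y_+^{[2j]}$ and on $Z^{[j]}$. At $(0,0)$ this section has order exactly two, by the choice of $\theta$ and $\theta'$. The map to $A\times A$ is smooth by Lemma~\ref{reflection}(3), so $\mu$ has order exactly two at $p$.

For $0\leq k\leq2i$, choose a section $f_k$ of one of the sheaves \eqref{four}. Use the first sheaf if $k=i$, the third if $k=0$, the fourth if $k=2i$, and the second otherwise. By Lemma~\ref{reflection}(2), $\sigma^{ek}(p)\notin Z$ for $k\neq i$. So we can arrange that each $f_k$ is nonzero at $\sigma^{ek}(p)$. Then
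$$\mu\otimes f_0\otimes f_1^{[e]}\otimes\dots\otimes f_{2i}^{[2ei]}$$
is a section of $\LL_{en}$ with order exactly two at $p$. The factor $f_k^{[ek]}$ vanishes on $Z^{[ek]}$ for $k\neq i$, and $\mu$ supplies the other three conditions. So this section lies in $S_n$.

\smallskip
By Steps 1 and 2, $S_n\neq\sum_{0<m<n}S_mS_{n-m}$ for every odd $n\geq3$. Hence $S$ is not finitely generated.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Artin and J.~T.~Stafford, Noncommutative graded domains with quadratic growth, \textit{Invent. Math.} 122 (1995).

\bibitem{AV} M.~Artin and M.~Van den Bergh, Twisted homogeneous coordinate rings, \textit{J. Algebra} 133 (1990).

\bibitem{BSS} J.~P.~Bell, M.~Satriano and S.~J.~Sierra, On a dynamical Mordell--Lang conjecture for coherent sheaves, arXiv:1611.05885.

\bibitem{GGK} Z.~Gao, T.~Ge and L.~K\"uhne, The uniform Mordell--Lang conjecture, arXiv:2105.15085.

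\bibitem{Hi} D.~Hipwood, Maximal orders in the Sklyanin algebra, arXiv preprint (2020).

\bibitem{Ke} D.~S.~Keeler, Criteria for $\sigma$-ampleness, \textit{J. Amer. Math. Soc.} 13 (2000).

\bibitem{KRS} D.~S.~Keeler, D.~Rogalski and J.~T.~Stafford, Na\"ive noncommutative blowing up, \textit{Duke Math. J.} 126 (2005).

\bibitem{La} R.~Lazarsfeld, \textit{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{Mo} A.~Moriwaki, Arithmetic height functions over finitely generated fields, \textit{Invent. Math.} 140 (2000).

\bibitem{RRZ} Z.~Reichstein, D.~Rogalski and J.~J.~Zhang, Projectively simple rings, \textit{Adv. Math.} 203 (2006).

\bibitem{RSS1} D.~Rogalski, S.~J.~Sierra and J.~T.~Stafford, Algebras in which every subalgebra is noetherian, \textit{Proc. Amer. Math. Soc.} 142 (2014); arXiv:1112.3869.

\bibitem{RSS2} D.~Rogalski, S.~J.~Sierra and J.~T.~Stafford, Classifying orders in the Sklyanin algebra, \textit{Algebra Number Theory} 9 (2015).

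\bibitem{RS} D.~Rogalski and J.~T.~Stafford, A class of noncommutative projective surfaces, \textit{Proc. Lond. Math. Soc.} 99 (2009).

\bibitem{Si1} S.~J.~Sierra, Geometric idealizers, arXiv:0809.3971.

\bibitem{Si2} S.~J.~Sierra, Classifying birationally commutative projective surfaces, \textit{Proc. Lond. Math. Soc.} 103 (2011).

\bibitem{VdB} M.~Van den Bergh, A translation principle for the four-dimensional Sklyanin algebras, \textit{J. Algebra} 184 (1996).

\end{thebibliography}

\end{document}
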